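\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\RD}{\mathrm{RapDec}(R)}

\title[A short proof of weighted refined decoupling]{A short proof of the weighted refined decoupling estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weighted refined decoupling estimates of Du, Ou, Ren and Zhang, in the full range of parameters and for general strictly convex $C^2$ hypersurfaces with curvature $\sim1$. The only substantial input is $l^2$-decoupling for the paraboloid. All of the estimates come from one inequality with freely chosen weights, and the fractal gain is obtained by applying it to a second choice of weights. No pigeonholing and no intermediate wave packet decomposition are needed.
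\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the main estimates of Du, Ou, Ren and Zhang \cite[Theorems 1.1 and 1.2]{DORZ}, which are restated in Theorem \ref{thm-main} below.

\subsection{Weighted refined decoupling estimates}
We begin by fixing the objects involved.

Let $S\subset\R^d$ be a compact $C^2$ hypersurface, strictly convex and of Gaussian curvature $\sim1$. Fix $0<\epsilon<1$ and $0<\beta\le\frac{\epsilon}{10d}$. Cover the $R^{-1}$-neighborhood of $S$ by finitely overlapping $R^{-1/2}\times\cdots\times R^{-1/2}\times R^{-1}$ blocks $\theta$, each centered at a point of $S$, with its short side along the unit normal $G(\theta)$ at that point. To each $\theta$ attach a finitely overlapping family $\TT_\theta$ of tubes with direction $G(\theta)$, radius $R^{1/2+\beta}$ and length $R$, lying within $O(R)$ of the origin. For $T\in\TT_\theta$ write $\theta(T)=\theta$.

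We consider sums $f=\sum_{T\in\WW}f_T$, where $\WW\subset\bigcup_\theta\TT_\theta$. We call $f_T$ \emph{microlocalized to $(T,\theta(T))$} if its restriction to $\R^d\setminus2T$ is negligible, and if it differs by a negligible function from one with Fourier support in $R^\beta\theta(T)$. Negligible means of $L^p$ norm at most $\RD(\sum_T\|f_T\|_{L^p}^p)^{1/p}$. This includes the functions considered in \cite{DORZ}, whose Fourier transforms are essentially supported in $2\theta(T)$. As in \cite{DORZ}, $f$ has \textbf{$(r,m)$-concentrated frequencies} if all the directions $G(\theta(T))$, $T\in\WW$, make an angle at most $r$ with one $m$-dimensional subspace $V$. Put
\[
p_m=\frac{2(m+1)}{m-1},\qquad \gamma_m(p)=\max\Big\{0,\ \frac{m-1}4-\frac{m+1}{2p}\Big\}.
\]

\begin{theorem}[Du--Ou--Ren--Zhang]\label{thm-main}
Let $2\le m\le d$ and $\alpha\le d$, and let $f=\sum_{T\in\WW}f_T$ with each $f_T$ microlocalized to $(T,\theta(T))$. Let $Y\subset B^d_R$ be a union of finitely overlapping $R^{1/2}$-cubes, none of which meets more than $M\ge1$ of the tubes $2T$, $T\in\WW$. Let $H:Y\to[0,1]$, and write
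\[
\mathcal N=M^{\frac12-\frac1p}\Big(\sum_{T\in\WW}\|f_T\|_{L^p}^p\Big)^{\frac1p}.
\]

\noindent (a) If $p\ge2$ and $f$ has $(R^{-1/2},m)$-concentrated frequencies, then
\[
\|f\|_{L^p(Y)}\lesssim_\epsilon R^{\gamma_m(p)+\epsilon}\,\mathcal N.
\]

\noindent (b) If $2\le p\le p_m$, $f$ has $(R^{-1/2},m)$-concentrated frequencies, and $\int_QH\lesssim R^{\alpha/2}$ for all $R^{1/2}$-cubes $Q$ in $Y$, then
\[
\|f\|_{L^p(Y;Hdx)}\lesssim_\epsilon R^{\frac12(\alpha-d)(\frac1p-\frac1{p_m})+\epsilon}\,\mathcal N.
\]

\noindent (c) Let $R^{-1/2}\le r\le1$. If $p_d\le p\le p_m$, $f$ has $(r,m)$-concentrated frequencies, and $\int_{Q'}H\lesssim r^{-\alpha}$ for all $\frac1r$-cubes $Q'$ in $Y$, then
\[
\|f\|_{L^p(Y;Hdx)}\lesssim_\epsilon R^\epsilon r^{(d-\alpha)(\frac1p-\frac1{p_m})}(r^2R)^{\frac{d-1}4-\frac{d+1}{2p}}\,\mathcal N.
\]
\end{theorem}

This is \cite[Theorem 1.2]{DORZ}, and the case $m=d$ of (a) and (b) is \cite[Theorem 1.1]{DORZ}.

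\begin{remark}
(i). As printed, \cite{GIOW,DORZ} let $M$ count the tubes $T$, although $f_T$ may live in $2T\setminus T$. Read literally, that version is false, as shown in \cite{SS}. The correction given there counts tubes strictly larger than the essential supports. We count the essential supports $2T$ themselves.

(ii). The condition $p\ge2$ in (b) is implicit in \cite{DORZ}: for $p<2$ one could make $\mathcal N$ arbitrarily small by increasing $M$. The case $p=\infty$ of (a) is the triangle inequality, since there are $O(R^{(m-1)/2})$ directions. From now on $2\le p<\infty$.
\end{remark}

Refined decoupling grew out of the refined Strichartz estimates of \cite{DGL}. It was proved in \cite{GIOW}, and independently by Du and Zhang, from the Bourgain--Demeter theorem \cite{BD}. The proof of Theorem \ref{thm-main} in \cite{DORZ}, which is written for the paraboloid, has three layers. Part (a) is an induction on the radius with three rounds of pigeonholing. Part (b) adds two more rounds and an incidence count. Part (c) adds another three, together with a new wave packet decomposition on each $r^{-2}$-cube and a comparison of the multiplicities of the two generations of tubes. Kim \cite{Kim} improves (b) and (c) when $\alpha<m$ and $H$ is $\alpha$-dimensional at every scale, using (a) and the same passage from (b) to (c). Treatments of refined decoupling for curves that keep track of the tails are given in \cite{CLPY,SS}.

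Here the three layers are replaced by one inequality. For $2\le p\le p_m$ it says that, up to the usual small loss,
\begin{equation}\label{eq-idea}
\int\frac{|\sum_if_i|^p}{(\sum_iu_i)^{p/2-1}}\lessapprox\sum_i\int\frac{|f_i|^p}{u_i^{p/2-1}}.
\end{equation}
The $f_i$ have Fourier support in distinct caps of equal size with normals near $V$, and $u_i$ is \emph{any} positive function that is locally constant on the tubes dual to the $i$-th cap. Taking for $u_T$ a regularized indicator function of $2T$ gives (a).

The closest earlier argument is \cite[Section 3]{Tori}. There a version of refined decoupling for the paraboloid is proved with a continuous multiplicity weight, by applying decoupling and then H\"older's inequality at each step. Our proof of \eqref{eq-idea} has the same mechanism, and we claim no novelty for it. For fractal weights and concentrated frequencies, \cite{Tori} refers to \cite{DORZ,Kim}.

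Our main observation is that (b) and (c) are also contained in \eqref{eq-idea}, because the $u_i$ need not count tubes. We apply \eqref{eq-idea} with exponent $p_m$ to the pieces of $f$ over $r$-caps, with new weights built from these pieces, chosen so that the integrands on the right turn into those for the exponent $p$. H\"older's inequality then produces the gain from $H$ (Proposition \ref{prop-H}). Estimates like the case $p=2$ of this proposition appear in \cite{CIW}, \cite{CLPY} and \cite[Section 3]{Kim}, where they are deduced from refined decoupling.

\subsection{Relation to Falconer's distance set problem}
In \cite{DORZ}, part (c) is combined with a radial projection theorem of Ren to give a second proof of a result of \cite{DORZ2}: for $d\ge4$, a compact set in $\R^d$ of dimension above $\frac d2+\frac14-\frac1{8d+4}$ has a pinned distance set of positive measure. We do not reprove that application. A proof of Falconer's conjecture has since been announced in \cite{OAI}; see also \cite{BIY,ILLLR}.

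\subsection*{Outline}
Section \ref{sec-two} proves \eqref{eq-idea} and its consequence for the weight $H$; wave packets play no role there. Section \ref{sec-main} chooses the weights $u_T$ and deduces Theorem \ref{thm-main}.

\subsection*{Notations.}
By $A\lesssim B$ or $A=O(B)$ we mean $|A|\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Constants may depend on $d,p,\alpha,\epsilon,\beta$, the surface, and the constants in the hypotheses. They never depend on the scales, on $V$, or on the number of functions. $\RD$ is a quantity bounded by $C_NR^{-N}$ for every $N$. The symbol $\lessapprox$ is used only in the informal statement \eqref{eq-idea}.

\section{Two weighted inequalities}\label{sec-two}

\subsection{Setup and statements}
Let $\Omega\subset[0,1)^{d-1}$ be a closed ball, and let $\phi\in C^2(\Omega)$ have positive definite Hessian. For $\om\in\Omega$ and $\rho>0$, define a block tangent to the graph of $\phi$, and the dual norm of $x=(x',x_d)$, by
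\begin{gather*}
P(\om,\rho)=\{(\xi,t):\ |\xi-\om|\le\rho,\ |t-\phi(\om)-\nabla\phi(\om)\cdot(\xi-\om)|\le\rho^2\},\\
|x|_{\om,\rho}=\rho\,|x'+x_d\nabla\phi(\om)|+\rho^2|x_d|.
\end{gather*}
Since $\nabla\phi$ is Lipschitz, for $\delta\le\rho$ and $|\tilde\om-\om|\lesssim\rho$ we have
\begin{equation}\label{eq-nest}
P(\tilde\om,C\delta)\subset P(\om,C'\rho),\qquad |x|_{\tilde\om,\delta}\lesssim\frac\delta\rho\,|x|_{\om,\rho}.
\end{equation}

A measurable function $u:\R^d\to(0,\infty)$ is \emph{moderate} for a norm $\|\cdot\|$ if
\[
u(x+y)\le C(1+\|y\|)^L\,u(x)\qquad\text{for all }x,y.
\]
Exchanging $x$ and $x+y$ gives a matching lower bound. Hence products and real powers of moderate functions are moderate. Sums of any length are moderate with the same $C$ and $L$.

Let $\delta\le1$ be dyadic. A \emph{$\delta$-family} is a finite collection of triples $(f_i,u_i,\om_i)$ in which $\om_i\in\Omega$, the function $f_i\in L^p(\R^d)$ has Fourier support in $P(\om_i,C\delta)$, and $u_i$ is moderate for $|\cdot|_{\om_i,\delta}$, with constants independent of $i$. The points $\om_i$ need not be distinct. The family is \emph{$(r,m)$-concentrated} if all the $\nabla\phi(\om_i)$ lie within $Cr$ of one affine $(m-1)$-plane in $\R^{d-1}$. For $m=d$ this is no condition.

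For dyadic $\rho\in[\delta,1]$, let $\cD_\rho$ be the set of half-open dyadic cubes $\tau$ of side $\rho$ that contain some $\om_i$, and let $\om_\tau$ be one such point. Define
\[
f_\tau=\sum_{i:\,\om_i\in\tau}f_i,\qquad u_\tau=\sum_{i:\,\om_i\in\tau}u_i,\qquad
E_p(\rho)=\sum_{\tau\in\cD_\rho}\int|f_\tau|^pu_\tau^{1-p/2}.
\]
By \eqref{eq-nest}, the triples $(f_\tau,u_\tau,\om_\tau)$, $\tau\in\cD_\rho$, form a $\rho$-family. With $f=\sum f_i$ and $u=\sum u_i$ we have $E_p(1)=\int|f|^pu^{1-p/2}$.

Theorem \ref{thm-main} rests on the next two propositions. In both, $2\le m\le d$ and $\rho\in[\delta,1]$ is dyadic.

\begin{prop}\label{prop-dec}
For $p\ge2$, every $(\delta,m)$-concentrated $\delta$-family satisfies
\[
E_p(\rho)\lesssim_\epsilon(\rho/\delta)^{2p\gamma_m(p)+\epsilon}E_p(\delta).
\]
\end{prop}

\begin{prop}\label{prop-H}
Let $2\le p\le p_m$, and let $H:\R^d\to[0,1]$ have average at most $h$ on every ball of radius $1/\rho$. Then every $(\rho,m)$-concentrated $\delta$-family satisfies
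\[
\int|f|^pu^{1-p/2}H\lesssim_\epsilon\rho^{-\epsilon}h^{1-p/p_m}E_p(\rho).
\]
\end{prop}

\subsection{Passage to small caps via $l^2$-decoupling}
We use \cite[Theorem 1.1]{BD}, together with its subcritical case, in the following form. One reduces it to the usual form by a parabolic dilation and a splitting into $O_A(1)$ well separated subfamilies.

\begin{theorem}[Bourgain--Demeter]\label{thm-BD}
Let $p\ge2$ and $A,K\ge1$. Let $\eta_j\in\R^{m-1}$ be points with $|\eta_j|\le A$, at most $A$ of which lie in any ball of radius $1/K$. If $g_j$ are Schwartz functions on $\R^m$ with Fourier support in
\[
\{(\eta,s):\ |\eta-\eta_j|\le AK^{-1},\ |s-|\eta|^2|\le AK^{-2}\},
\]
then $\|\sum_jg_j\|_{L^p}\lesssim_{A,\epsilon}K^{2\gamma_m(p)+\epsilon}(\sum_j\|g_j\|_{L^p}^2)^{1/2}$ for every $\epsilon>0$.
\end{theorem}

Two standard devices bring us to this setting: approximation by a paraboloid at each step, as in \cite{PS} and \cite[Section 7]{BD}, and freezing the variables transverse to a subspace, as in \cite[Lemma 9.3]{Guth}.

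\begin{proof}[Proof of Proposition \ref{prop-dec}]
A dyadic cube $\tau$ has at most $2^{d-1}$ children $\sigma$, and $u_\tau\ge u_\sigma$ for each of them. Hence
\begin{equation}\label{eq-triv}
E_p(\rho)\lesssim E_p(\rho/2)\qquad\text{if }\rho\ge2\delta.
\end{equation}
We claim that for each dyadic $K\ge2$ there is $\rho_0(K)>0$ such that
\begin{equation}\label{eq-step}
E_p(\rho)\le C_\epsilon K^{2p\gamma_m(p)+\epsilon/2}E_p(\rho/K)\qquad\text{if }K^2\delta\le\rho\le\rho_0(K),
\end{equation}
with $C_\epsilon$ independent of $K$. Given this, fix $K$ with $C_\epsilon\le K^{\epsilon/2}$. Descend from $\rho$ to $\delta$, using \eqref{eq-step} when it applies and \eqref{eq-triv} otherwise. The latter is used $O_K(1)$ times, so the proposition follows.

To prove \eqref{eq-step}, fix $\tau\in\cD_\rho$ and let $\sigma$ range over the cubes of $\cD_{\rho/K}$ in $\tau$. With $\Lambda=(\frac12D^2\phi(\om_\tau))^{-1/2}$, introduce frequency coordinates $(\eta,s)$ by
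\[
\xi=\om_\tau+\rho\Lambda\eta,\qquad t=\phi(\om_\tau)+\nabla\phi(\om_\tau)\cdot(\xi-\om_\tau)+\rho^2s.
\]
In physical space this is a modulation and a linear change of variables $x\mapsto z$ with $|z|\sim|x|_{\om_\tau,\rho}$. We work in the variable $z$; the Jacobian will cancel. By \eqref{eq-nest} and $\delta/\rho\le K^{-2}$, the weights $u_\sigma$ and $u_\tau$ are moderate for the norm $K^{-2}|z|$, uniformly in $K$.

The graph becomes $s=\tilde\phi(\eta)$, where $\tilde\phi$ agrees with $|\eta|^2$ to second order at $0$. The points $\om_\sigma$ become points $\eta_\sigma=O(1)$, with $O(1)$ of them in any ball of radius $1/K$. Since $D^2\phi$ is uniformly continuous, for $\rho_0(K)$ small enough we have
\[
\tilde\phi(\eta_\sigma)=|\eta_\sigma|^2+O(K^{-2}),\qquad\nabla\tilde\phi(\eta_\sigma)=2\eta_\sigma+O(K^{-2}).
\]
By concentration, the vectors $\nabla\tilde\phi(\eta_\sigma)=\rho^{-1}\Lambda(\nabla\phi(\om_\sigma)-\nabla\phi(\om_\tau))$ lie within $O(K^{-2})$ of an $(m-1)$-dimensional subspace, and hence so do the $\eta_\sigma$. After a rotation this subspace is $\{\eta''=0\}$, where $\eta=(\eta',\eta'')\in\R^{m-1}\times\R^{d-m}$. As $\widehat{f_\sigma}$ is supported in $P(\om_\sigma,C\rho/K)$, on its support we have
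\begin{equation}\label{eq-supp}
|\eta'-\eta_\sigma'|+|\eta''|\lesssim K^{-1},\qquad|s-|\eta'|^2|\lesssim K^{-2}.
\end{equation}

Fix a Schwartz function $\psi\not\equiv0$ with Fourier support in the unit ball, and put $\psi_y(z)=K^{-2d/p}\psi(K^{-2}(z-y))$ for $y\in\R^d$. The functions $\psi_yf_\sigma$ are Schwartz, and \eqref{eq-supp} holds on their Fourier supports too. Apply Theorem \ref{thm-BD} with the variables dual to $\eta''$ frozen, and integrate in those variables using Minkowski's inequality. With $D=K^{2p\gamma_m(p)+\epsilon/2}$, this and H\"older's inequality give
\begin{align*}
\|\psi_yf_\tau\|_{L^p}^p&\lesssim D\Big(\sum_\sigma\|\psi_yf_\sigma\|_{L^p}^2\Big)^{p/2}\\
&\le D\Big(\sum_\sigma u_\sigma(y)\Big)^{p/2-1}\sum_\sigma\|\psi_yf_\sigma\|_{L^p}^p\,u_\sigma(y)^{1-p/2}.
\end{align*}
Divide by $(\sum_\sigma u_\sigma(y))^{p/2-1}=u_\tau(y)^{p/2-1}$ and integrate in $y$. Any $U$ that is moderate for $K^{-2}|z|$ satisfies $\int|\psi_y(z)|^pU(y)\,dy\sim U(z)$, because $\psi$ decays rapidly. Therefore
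\[
\int|f_\tau|^pu_\tau^{1-p/2}\lesssim D\sum_\sigma\int|f_\sigma|^pu_\sigma^{1-p/2},
\]
and summing over $\tau$ gives \eqref{eq-step}.
\end{proof}

\subsection{The gain from $H$ via a change of weights}

\begin{proof}[Proof of Proposition \ref{prop-H}]
Write $q=p_m$. We may assume $0<E_p(\rho)<\infty$, and we let $\tau$ range over the cubes of $\cD_\rho$ with $f_\tau\not\equiv0$. Abbreviate $|\cdot|_\tau=|\cdot|_{\om_\tau,\rho}$, and let $w_\tau(y)=c\rho^{d+1}(1+|y|_\tau)^{-d-1}$, normalized to have integral $1$. Put
\[
F=|f|^pu^{1-p/2},\quad F_\tau=|f_\tau|^pu_\tau^{1-p/2},\quad b_\tau=F_\tau*w_\tau,\quad b=\sum_\tau b_\tau.
\]
Like $w_\tau$, the function $b_\tau$ is moderate for $|\cdot|_\tau$. We claim that
\begin{equation}\label{eq-b}
\int b=E_p(\rho),\qquad\int bH\lesssim hE_p(\rho),\qquad F_\tau\lesssim b_\tau.
\end{equation}
The first statement is Fubini's theorem. So is the second: $w_\tau$ varies by a bounded factor on balls of radius $1/\rho$, whence $H*w_\tau\lesssim h$. For the third, write $f_\tau=f_\tau*\kappa$, where $\hat\kappa$ is a bump function adapted to $P(\om_\tau,C\rho)$, so that $|\kappa(y)|\lesssim_N\rho^{d+1}(1+|y|_\tau)^{-N}$. H\"older's inequality gives $|f_\tau|^p\lesssim|f_\tau|^p*|\kappa|$. Multiplying by the moderate function $u_\tau^{1-p/2}$ and taking $N$ large yields $F_\tau\lesssim F_\tau*w_\tau$.

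We now change the weights. Let
\[
v_\tau=b_\tau^a\,u_\tau^{1-a},\qquad a=\frac{2(q-p)}{p(q-2)}\in[0,1].
\]
This $a$ satisfies $a(1-\frac q2)=1-\frac qp$, and consequently
\[
|f_\tau|^qv_\tau^{1-q/2}=(F_\tau/b_\tau)^{q/p}\,b_\tau,\qquad |f|^q(b^au^{1-a})^{1-q/2}=(F/b)^{q/p}\,b.
\]
Also $\sum_\tau v_\tau\le b^au^{1-a}$ by H\"older's inequality, and $f_\tau=f_\tau*\kappa\in L^q$. The triples $(f_\tau,v_\tau,\om_\tau)$ form a $(\rho,m)$-concentrated $\rho$-family. Apply Proposition \ref{prop-dec} to this family, with exponent $q$, between the scales $1$ and $\rho$. Since $\gamma_m(q)=0$, we obtain from \eqref{eq-b}
\begin{align*}
\int(F/b)^{q/p}\,b&\le\int|f|^q\Big(\sum_\tau v_\tau\Big)^{1-q/2}\\
&\lesssim\rho^{-\epsilon}\sum_\tau\int(F_\tau/b_\tau)^{q/p}\,b_\tau\lesssim\rho^{-\epsilon}E_p(\rho).
\end{align*}
Finally, H\"older's inequality for the measure $bH\,dx$, the bound $H\le1$ and \eqref{eq-b} give
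\[
\int FH\le\Big(\int(F/b)^{q/p}\,b\Big)^{\frac pq}\Big(\int bH\Big)^{1-\frac pq}\lesssim\rho^{-\epsilon}h^{1-\frac pq}E_p(\rho).\qedhere
\]
\end{proof}

\section{From tubes to weights - Proof of Theorem \ref{thm-main}}\label{sec-main}

We may assume that $R$ is large, so that $|\WW|\le R^d$, and that $\sum_T\|f_T\|_{L^p}^p=1$. Extend $H$ by zero. Put $\la=R^\beta$, and let $\delta$ be the least dyadic number with $\delta\ge\la^3R^{-1/2}$. Errors of $L^p$ norm $\RD$ are harmless, so we may assume that $\widehat{f_T}$ is supported in $\la\theta(T)$.

Split $\WW$ into $O(1)$ parts, each belonging to a small piece of $S$, and treat them separately. After a rigid motion in frequency, the piece lies in a graph as in Section \ref{sec-two}. Let $(\om_T,\phi(\om_T))$ be the center of $\theta(T)$. Then
\begin{equation}\label{eq-fT}
\operatorname{supp}\widehat{f_T}\subset P(\om_T,C\la^{-2}\delta).
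\end{equation}
If $f$ has $(r,m)$-concentrated frequencies, then $(-\nabla\phi(\om_T),1)$ is within $O(r)$ of some $v\in V$. For small $r$ it is therefore within $O(r)$ of $v/v_d\in V\cap\{x_d=1\}$. Thus the $\nabla\phi(\om_T)$ lie within $O(r)$ of an affine $(m-1)$-plane. For $r\gtrsim1$ this holds trivially.

Write $|\cdot|_T=|\cdot|_{\om_T,\delta}$, let $\ell_T(x)$ be the distance in this norm from $x$ to $\R^d\setminus2T$, and define
\[
u_T=\min\Big\{1,\frac{1+\ell_T}\la\Big\}^{d/\beta}.
\]
By the triangle inequality $u_T$ is moderate for $|\cdot|_T$, with $C=1$ and $L=d/\beta$. So the triples $(f_T,u_T,\om_T)$ form a $\delta$-family. We have $R^{-d}\le u_T\le1$, with $u_T=R^{-d}$ outside $2T$ and $u_T=1$ on the set $T^\circ=\{\ell_T\ge\la\}\subset2T$. In particular $u=\sum_Tu_T\le M+1$ on $Y$, and so
\begin{equation}\label{eq-Y}
|f|^p\lesssim M^{p/2-1}\,|f|^pu^{1-p/2}\qquad\text{on }Y.
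\end{equation}

\begin{lemma}\label{lem-bottom}
This family satisfies $E_p(\delta)\lesssim\la^{3dp}$.
\end{lemma}

\begin{proof}
We first show, by a standard extrapolation argument, that $f_T$ is negligible on the thin layer $2T\setminus T^\circ$ as well as outside $2T$. Let $g$ be $f_T$ modulated so that the center of $\theta(T)$ moves to $0$. Put $g_0=g1_{\R^d\setminus2T}$, $\Delta_vg=g(\cdot+v)-g$ and $\mathcal B=\{v:|v|_T\le2\la\}$. By \eqref{eq-fT}, $|\zeta\cdot v|\lesssim\la^{-1}$ for $\zeta\in\operatorname{supp}\hat g$ and $v\in\mathcal B$. Bernstein's inequality then gives $\|\Delta_v^kg\|_{L^p}\lesssim_k\la^{-k}$ for all $k\ge1$.

Let $x\in2T\setminus T^\circ$, and pick $y\notin2T$ with $|y-x|_T<\la$. Since $2T$ is convex, for each $w$ one of the points $y\pm w$ lies outside $2T$. Hence $x+v\notin2T$ for a proportion at least $2^{-d-1}$ of the $v\in\mathcal B$. For these $v$, convexity also gives $x+jv\notin2T$ for all $j\ge1$, so that
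\[
|g(x)|\le|\Delta_v^kg(x)|+2^k\sum_{j=1}^k|g_0(x+jv)|.
\]
Thus $|g(x)|$ is at most $2^{d+1}$ times the average of the right side over $v\in\mathcal B$, and
\[
\|g\|_{L^p(2T\setminus T^\circ)}\lesssim_k\la^{-k}+\|g_0\|_{L^p}.
\]
As $k$ is arbitrary, $\|f_T\|_{L^p(\R^d\setminus T^\circ)}=\RD$.

Now let $\tau\in\cD_\delta$. We have $u_\tau\ge R^{-d}$ everywhere, and $u_\tau\ge1$ on $T^\circ$ whenever $\om_T\in\tau$. Only $O(\la^{3d})$ blocks $\theta$ are centered over $\tau$, so these sets $T^\circ$ have overlap $O(\la^{3d})$. Therefore
\begin{align*}
\int|f_\tau|^pu_\tau^{1-p/2}&\lesssim\int\Big|\sum_{T:\,\om_T\in\tau}f_T1_{T^\circ}\Big|^p+\RD\\
&\lesssim\la^{3dp}\sum_{T:\,\om_T\in\tau}\|f_T\|_{L^p}^p+\RD.
\end{align*}
Summing over $\tau$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(a)]
Since $\delta\ge R^{-1/2}$, the family is $(\delta,m)$-concentrated. By \eqref{eq-Y}, Proposition \ref{prop-dec} and Lemma \ref{lem-bottom},
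\[
\int_Y|f|^p\lesssim M^{p/2-1}E_p(1)\lesssim M^{p/2-1}R^{p\gamma_m(p)+\epsilon/2}\la^{3dp}.
\]
Take $p$-th roots and use $\la^{3d}\le R^{\epsilon/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(b) and (c)]
Assume the hypotheses of (c), but allow any $2\le p\le p_m$. Let $\rho$ be the least dyadic number with $\rho\ge\max\{r,\delta\}$. Then the family is $(\rho,m)$-concentrated, and
\[
r\le\rho\lesssim\la^3r,\qquad\rho/\delta\lesssim rR^{1/2}.
\]
The part of $Y$ inside a ball of radius $1/\rho$ is covered by $O(1)$ of the $\frac1r$-cubes in $Y$. So the averages of $H$ on such balls are at most some $h\lesssim r^{-\alpha}\rho^d\lesssim\la^{3d}r^{d-\alpha}$. We apply \eqref{eq-Y} and Proposition \ref{prop-H}, and then Proposition \ref{prop-dec} with $d$ in place of $m$:
\begin{align*}
\int_Y|f|^pH&\lesssim M^{p/2-1}\rho^{-\epsilon}h^{1-p/p_m}E_p(\rho)\\
&\lesssim M^{p/2-1}\delta^{-\epsilon}h^{1-p/p_m}(r^2R)^{p\gamma_d(p)}E_p(\delta).
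\end{align*}
By Lemma \ref{lem-bottom} and $\la^{5d}\le R^{\epsilon/2}$, this gives
\[
\|f\|_{L^p(Y;Hdx)}\lesssim R^\epsilon\,r^{(d-\alpha)(\frac1p-\frac1{p_m})}(r^2R)^{\gamma_d(p)}M^{\frac12-\frac1p}.
\]
For $r=R^{-1/2}$ this is (b), and for $p\ge p_d$ it is (c).
\end{proof}

\end{document}
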